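\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
{\noindent\thmnumber{#2}. \thmname{#1}\thmnote{ (#3)}}
\theoremstyle{numberfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\csf}{{}^\omega 2}
\newcommand{\C}{\mathfrak{c}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[Dense subsets of products and of the double arrow]{Countable Dense Subsets of Products and of the Double Arrow Space: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez-Guti\'errez proved that if a product of two crowded spaces of countable $\pi$-weight is countable dense homogeneous (CDH), then both factors or neither contain a Cantor set. For the double arrow space $\A$ he showed that (a) $\A\times\csf$ is not CDH, (b) ${}^\omega\A$ is not CDH, and (c) $\A$ has exactly $\C$ types of countable dense subsets. We give short, self-contained proofs of all four statements. One nested interval argument underlies (a), (b) and (c), and shows that $X\times\A$ has at least $\C$ types for every non-empty separable $X$.
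\end{abstract}

\maketitle

\section{Introduction}

Space means Hausdorff space. Two countable dense subsets of a space have the same \emph{type} if some autohomeomorphism carries one onto the other. A separable space with only one type is \emph{countable dense homogeneous}, or \emph{CDH}. The real line and the Cantor set $\csf$ are classical examples; see \cite{survey} for a survey.

Write $t^-=\pair{t,0}$ and $t^+=\pair{t,1}$. The \emph{double arrow space} $\A$ is the union of $\A_0=\{t^-:0<t\leq1\}$ and $\A_1=\{t^+:0\leq t<1\}$, with the topology of the lexicographic order. It is compact, and the clopen intervals $[a^+,b^-]$ with $0\leq a<b\leq1$ form a base.

Arhangel'ski\u\i{} and van Mill \cite{AvM} found two types of countable dense subsets of $\A$. Hern\'andez-Guti\'errez \cite{HG} then proved the product theorem stated below as Theorem \ref{product}. He deduced (a) and (b) from it, after showing that all closed crowded subsets of $\A$ are copies of $\A$. His proof of (c) is separate and quotes two results. One, drawn from \cite{AvM}, says that an autohomeomorphism of $\A$ is locally monotone on a dense open set (see \cite{BM} for finite powers). The other, from \cite{MS}, says that there are $\C$ non-homeomorphic countable metrizable spaces. Dobrowolski, Krupski and Marciszewski \cite[Theorem 4.5]{DKM} later removed the $\pi$-weight hypothesis from the product theorem, working with Tychonoff spaces.

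This note simplifies these proofs in three places.
\begin{enumerate}
\item Statements (a), (b) and (c) come from one lemma, Lemma \ref{twins}, proved in a few lines. We need neither the description of closed crowded subsets, nor local monotonicity, nor the theorem of \cite{MS}, nor the product theorem. The resulting statements for an arbitrary factor $X$ appear to be new.
\item In the product theorem we construct the Cantor set directly, so the metrizability of continuous images and the perfect set theorem are not used. The original proof was already short and we keep its main idea, so this is the smallest of the three savings.
\item The $\pi$-weight hypothesis is removed without the decomposition of CDH spaces into homogeneous clopen pieces, and without the recursive choice of sequences, on which \cite{DKM} relies.
\end{enumerate}

Several ideas are borrowed. The dense set with a one-to-one projection is from \cite{HG}. The contrast between dense sets that contain pairs $t^-,t^+$ and dense sets that do not goes back to \cite{AvM}. Further credits are given where the ideas are used.

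A \emph{crowded} space is a non-empty space without isolated points. A space has \emph{countable $\pi$-weight} if it has a countable \emph{$\pi$-base}, that is, a countable family of non-empty open sets with a member inside each non-empty open set. A \emph{Cantor set} is a homeomorphic copy of $\csf$. The letter $\pi$, used as a map, always denotes the projection of a product onto its second factor.

\section{CDH products}

All our arguments use the following dense set, taken from the proof of \cite[Theorem 2.3]{HG}.

\begin{lemma}\label{dense}
Let $X$ be non-empty and separable. Let $\N$ be a non-empty countable family of infinite subsets of $Y$ with a member inside each non-empty open subset of $Y$. Then $X\times Y$ has a countable dense subset $E$ that $\pi$ maps one-to-one into $\bigcup\N$.
\end{lemma}
\begin{proof}
Take a countable dense $X_0\subset X$ and list $X_0\times\N$ as $\{\pair{x_n,N_n}:n<\omega\}$. Pick $y_n\in N_n\setminus\{y_i:i<n\}$ and put $E=\{\pair{x_n,y_n}:n<\omega\}$.
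\end{proof}

\begin{thm}[{\cite[Theorem 2.3]{HG}}]\label{product}
Suppose that $X\times Y$ is CDH, where $X$ and $Y$ are crowded and have countable $\pi$-weight. If one factor contains a Cantor set, so does the other.
\end{thm}
\begin{proof}
Say $X$ contains a Cantor set, so that $X\times Y$ contains a Cantor set $C$. Let $E$ be given by Lemma \ref{dense} for a countable $\pi$-base $\N$ of $Y$. Take a countable dense $R\subset C$ and an autohomeomorphism $h$ with $h[E\cup R]=E$. Then $E$ is dense in the Cantor set $K=h[C]$, on which we fix a compatible metric.

Every non-empty clopen subset of $K$ contains two points of $E$, and their projections differ. Since $Y$ is Hausdorff, it therefore contains two non-empty clopen sets of arbitrarily small diameter with disjoint projections. Starting from $K_\emptyset=K$, choose in this way $K_{s0},K_{s1}\subset K_s$ of diameter at most $2^{-|s|}$, for each finite binary sequence $s$. For $\sigma\in\csf$ let $g(\sigma)$ be the point of $\bigcap_n K_{\sigma\restriction n}$. Then $\pi\circ g:\csf\to Y$ is continuous and one-to-one, hence an embedding.
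\end{proof}

We turn to $\A$. For $0<t<1$, call $t^-$ and $t^+$ \emph{twins}. By compactness, a clopen subset of $\A$ is a finite union of intervals $[a^+,b^-]$. Such an interval separates the twins $t^-,t^+$ only when $t\in\{a,b\}$. Hence:
\begin{quote}
$(\ast)$ a clopen subset of $\A$ separates only finitely many pairs of twins.
\end{quote}
Let $Q=\mathbb{Q}\cap(0,1)$ and $P=\{q^-,q^+:q\in Q\}$.

\begin{lemma}\label{twins}
No continuous $f:\A\to\A$ maps $P$ one-to-one into $\A_0$.
\end{lemma}
\begin{proof}
Suppose that $f$ does. For $q\in Q$ write $\{f(q^-),f(q^+)\}=\{a_q^-,b_q^-\}$ with $a_q<b_q$. The preimage of $[a_q^+,b_q^-]$ is open and non-empty, so it contains both $r^-$ and $r^+$ for some $r\in Q\setminus\{q\}$. Injectivity gives $b_r\neq b_q$, and thus
$$
a_q<a_r<b_r<b_q.
$$
Iterating, we obtain distinct $q_0,q_1,\ldots\in Q$ with $a_{q_n}$ strictly increasing and $b_{q_n}$ strictly decreasing. Then $t=\sup_n a_{q_n}$ satisfies $a_{q_n}<t<b_{q_n}$ for every $n$. So the preimage of $[0^+,t^-]$ is a clopen set that separates $q_n^-$ from $q_n^+$ for every $n$, contrary to $(\ast)$.
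\end{proof}

Apply Lemma \ref{dense} with $Y=\A$ and $\N=\{(a,b)\times\{0\}:a,b\in Q,\ a<b\}$. For each non-empty separable $X$ we obtain:
\begin{quote}
$(\star)$ a countable dense $E\subset X\times\A$ that $\pi$ maps one-to-one into $\A_0$.
\end{quote}
Statements (a) and (b) are now immediate.

\begin{thm}\label{notCDH}
If $X$ is non-empty, then $X\times\A$ is not CDH. In particular, $\A\times\csf$ and ${}^\omega\A$ are not CDH.
\end{thm}
\begin{proof}
If $X\times\A$ is CDH, then $X$ is separable. Take $E$ as in $(\star)$, a point $x\in X$ and an autohomeomorphism $h$ with $h[E\cup(\{x\}\times P)]=E$. The map $u\mapsto\pi(h(x,u))$ contradicts Lemma \ref{twins}.
\end{proof}

This also covers the finite powers of $\A$ and its products with countable compact spaces, which are treated separately in \cite[Section 4]{HG}.

\section{Counting the types}

To prove (c), we use dense sets of different kinds on two open regions and store information on their common boundary. This plan is that of \cite[Theorem 3.3]{HG}; Hevessy \cite{Hevessy} uses it in a metrizable product. Here Lemma \ref{twins} tells the regions apart, and the boundary in $\A$ is a countable ordinal space. The information is a set of Cantor--Bendixson levels, a classical kind of coding in the spirit of \cite{MS}.

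\begin{thm}\label{types}
If $X$ is non-empty and separable, then $X\times\A$ has at least $\C$ types of countable dense subsets, and exactly $\C$ if $|X|\leq\C$. In particular, $\A$ has exactly $\C$ types.
\end{thm}
\begin{proof}
A set of size $\C$ has $\C$ countable subsets, so only the lower bound needs proof.

Let $\delta$ be the countable ordinal $\omega^\omega$. Choose positive reals $w_\beta$, $\beta<\delta$, with sum $1$, and put $t_\alpha=\sum_{\beta<\alpha}w_\beta$ for $\alpha\leq\delta$. This sequence increases strictly and continuously from $0$ to $1$. Let $U$ and $V$ be the unions of the intervals $[t_\alpha^+,t_{\alpha+1}^-]$ over the even and the odd $\alpha<\delta$, respectively. These sets are open and disjoint, and the rest of $\A$ is their common boundary
$$
F=\{t_\lambda^-:0<\lambda\leq\delta,\ \lambda\text{ a limit ordinal}\}.
$$
The map $\lambda\mapsto t_\lambda^-$ identifies $F$ topologically with this space of limit ordinals. For $n<\omega$ let $F_n$ be the set of isolated points of the $n$-th derived set of $F$. The sets $F_n$ are pairwise disjoint, $t^-_{\omega^{n+1}}\in F_n$, and $F_0$ is dense in $F$.

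Fix a countable dense $X_0\subset X$, a point $x_0\in X$, and $E$ as in $(\star)$. For each of the $\C$ sets $S\subset\omega$ with $0\in S$, define
$$
C_S=\{x_0\}\times\bigcup_{n\in S}F_n,\qquad
D_S=\big(X_0\times(P\cap U)\big)\cup\big(E\cap(X\times V)\big)\cup C_S.
$$
Each $D_S$ is countable and dense in $X\times\A$. Let $M_S$ be the closure of the union of the images of all embeddings $e:\A\to X\times\A$ with $e[P]\subset D_S$.

\medskip
\noindent Claim: $M_S=X\times(U\cup F)$.
\medskip

Every non-empty open subset of $\A$ contains a \emph{rational interval}, that is, an interval $J=[a^+,b^-]$ with $a<b$ in $Q$. The increasing affine map of $[0,1]$ onto $[a,b]$ induces a homeomorphism $\varphi_J:\A\to J$ with $\varphi_J[P]\subset P$.

For $x\in X_0$ and a rational interval $J\subset U$, the embedding $u\mapsto\pair{x,\varphi_J(u)}$ shows that $\{x\}\times J\subset M_S$. Taking the closure of the union of these sets gives $X\times(U\cup F)\subset M_S$.

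Conversely, suppose that $M_S$ meets the open set $X\times V$. Then some embedding $e$ with $e[P]\subset D_S$ maps a rational interval $J$ into $X\times V$. So $e\circ\varphi_J$ maps $P$ into $E$, and $\pi\circ e\circ\varphi_J$ contradicts Lemma \ref{twins}. The claim follows.

\medskip
Now let $h$ be an autohomeomorphism with $h[D_S]=D_T$. By the definition of these sets, $h[M_S]=M_T$. Thus $h$ preserves $X\times(U\cup F)$ and its boundary $X\times F$. Intersecting with $D_S$ gives $h[C_S]=C_T$, and taking closures shows that $h$ maps $\{x_0\}\times F$ onto itself. It therefore preserves each level $\{x_0\}\times F_n$. Hence $C_T=h[C_S]=C_S$, and $S=T$.
\end{proof}

\section{Factors of arbitrary $\pi$-weight}

The members of $\N$ in Lemma \ref{dense} need not be open. This gives a quick proof of the general form of the product theorem, due for Tychonoff spaces to Dobrowolski, Krupski and Marciszewski. The closing-off step and the deletion of a fibre below also occur in their proof \cite[Lemmas 2.4 and 4.6]{DKM}. Call a convergent sequence \emph{non-trivial} if no term equals its limit.

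\begin{thm}\label{general}
Theorem \ref{product} holds without the hypothesis on $\pi$-weight.
\end{thm}
\begin{proof}
Both factors are separable, because $X\times Y$ is. Suppose that $X$ contains a Cantor set, and let $x$ be one of its points. The proof of Theorem \ref{product} applies once we find a family $\N$ in $Y$ as in Lemma \ref{dense}.

Call a countable dense $D\subset X\times Y$ \emph{good} if each point of $D$ that is the limit of a non-trivial sequence in $X\times Y$ is the limit of one in $D$. A good set $D$ exists: start from any countable dense set, add one sequence for each such point, and repeat $\omega$ times. Autohomeomorphisms preserve goodness, so every countable dense set is good.

Let $y\in Y$. Since $y$ is not isolated, the set
$$
\big(D\setminus(X\times\{y\})\big)\cup\{\pair{x,y}\}
$$
is dense, hence good. As $\pair{x,y}$ lies in a Cantor set, it is therefore the limit of a sequence outside $X\times\{y\}$. Projecting gives a non-trivial sequence converging to $y$, and each of its tails has infinite range. Let $\N$ consist of these ranges, as $y$ runs through a countable dense subset of $Y$.
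\end{proof}

\begin{thebibliography}{9}

\bibitem{AvM}
A.~V. Arhangel'ski\u\i{} and J.~van Mill, \emph{On the cardinality of countable dense homogeneous spaces}, Proc. Amer. Math. Soc. \textbf{141} (2013), 4031--4038.

\bibitem{BM}
S.~Barr\'ia and C.~Mart\'inez-Ranero, \emph{Autohomeomorphisms of the finite powers of the double arrow}, arXiv:2208.00509.

\bibitem{DKM}
T.~Dobrowolski, M.~Krupski and W.~Marciszewski, \emph{A countable dense homogeneous topological vector space is a Baire space}, arXiv:2002.07423.

\bibitem{HG}
R.~Hern\'andez-Guti\'errez, \emph{Countable dense homogeneity and the double arrow space}, Topology Appl. \textbf{160} (2013), 1123--1128; arXiv:1809.06816.

\bibitem{Hevessy}
M.~Hevessy, \emph{Zero-dimensional metrizable CDH space $X$ such that $X^2$ is not CDH}, arXiv:2411.17573.

\bibitem{survey}
M.~Hru\v{s}\'ak and J.~van Mill, \emph{Open problems on countable dense homogeneity}, Topology Appl. \textbf{241} (2018), 185--196.

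\bibitem{MS}
S.~Mazurkiewicz and W.~Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. \textbf{1} (1920), 17--27.

\end{thebibliography}

\end{document}
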